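\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\ASL}{\mathrm{ASL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\C}{\mathrm{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}

\title[Vertex-primitive $s$-arc-transitive digraphs]{A short proof of the bound on $s$ for vertex-primitive $s$-arc-transitive digraphs of alternating and symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

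\begin{abstract}
Building on work of Pan, Wu and Yin, it was proved by Chen, Chen, Giudici, Li, Praeger and Xia that $s\leqslant2$ whenever an alternating or symmetric group acts vertex-primitively and $s$-arc-transitively on a digraph. They also restricted the vertex stabiliser when $s=2$. We give a short proof of their theorem that depends on neither paper and requires no computer calculation. The proof shows in addition that the socle of a vertex stabiliser of diagonal type has exactly two simple factors.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{digraph} $\Gamma$ consists of a finite set of vertices and a nonempty relation $\rightarrow$ on this set that is irreflexive and antisymmetric. A walk $v_0\rightarrow v_1\rightarrow\cdots\rightarrow v_s$ is called an \emph{$s$-arc}. Given $G\leqslant\Aut(\Gamma)$, we call $\Gamma$ \emph{$(G,s)$-arc-transitive} if its $s$-arcs form a single $G$-orbit, and \emph{$G$-vertex-primitive} if $G$ is primitive on its vertices. For vertex-transitive $G$, transitivity on $s$-arcs implies transitivity on all shorter arcs.

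Apart from directed cycles, the first vertex-primitive $2$-arc-transitive digraphs were found by Giudici, Li and Xia~\cite{GLX2017}, who raised the following problem.

\begin{que}\label{que}
Is $s$ bounded over all vertex-primitive $s$-arc-transitive digraphs other than directed cycles?
\end{que}

Giudici and Xia~\cite{GX2018} showed that it is enough to consider \emph{almost simple} groups, those lying between a nonabelian simple group and its automorphism group. The bound $s\leqslant2$ has since been obtained for several families, including the linear groups~\cite{GLX2019} and the exceptional groups of Lie type (see~\cite{CY2026}). Alternating socles were first studied by Pan, Wu and Yin~\cite{PWY2020}, and their analysis was completed in~\cite{CCGLPX} with the following result.

\begin{thm}[Chen-Chen-Giudici-Li-Praeger-Xia]\label{old}
Suppose that $G$ is almost simple with socle $A_n$, and that $v$ is a vertex of a $G$-vertex-primitive $(G,s)$-arc-transitive digraph with $s\geqslant2$. Then $s=2$, the group $G_v$ is primitive on $\{1,\dots,n\}$, and either
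\begin{enumerate}[{\rm(a)}]
\item $G_v$ is almost simple with socle $\Sp_4(2^f)$, $f\geqslant2$, or $\POm_8^+(q)$; or
\item $G_v=(T^k.(\Out(T)\times S_k))\cap G$, where $T$ is nonabelian simple, $k\geqslant2$ and $n=|T|^{k-1}$, with $k=2$ if $T$ is alternating.
\end{enumerate}
\end{thm}

The proof in~\cite{CCGLPX} is the only one we know of. It starts from the case analysis of~\cite{PWY2020} and repairs a gap there by means of Herzog's results on numbers of involutions. It then treats homogeneous factorisations of wreath products through the classified factorisations of $A_n$ and $S_n$. It also uses the determination of the smallest vertex-primitive $2$-arc-transitive digraph~\cite{YFX} and several \textsc{Magma} computations. Here we go directly to the following statement, which contains Theorem~\ref{old} and has $k=2$ for every $T$.

\begin{thm}\label{main}
Under the assumptions of Theorem~$\ref{old}$, we have $G=A_n$ or $S_n$ and $s=2$, the group $G_v$ is primitive on $\{1,\dots,n\}$, and either
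\begin{enumerate}[{\rm(a)}]
\item $G_v$ is almost simple with socle $\Sp_4(2^f)$, $f\geqslant2$, or $\POm_8^+(q)$; or
\item $G_v=(T^2.(\Out(T)\times S_2))\cap G$, where $T$ is nonabelian simple and $n=|T|$.
\end{enumerate}
\end{thm}

A $2$-arc $u\rightarrow v\rightarrow w$ gives a factorisation $G_v=G_{uv}G_{vw}$, and two elementary observations about it account for most of the saving. First, the two factors cannot both fix a nonzero vector in a nontrivial irreducible real $G_v$-module. One explicit module then rules out all imprimitive stabilisers (Lemma~\ref{primitive}). Second, when $G_v$ has socle $T^k$, a counting argument carries the factorisation down to a single copy of $T$, however the two factors permute the $k$ copies (Lemma~\ref{key}). This treats product action and diagonal type together, for all $T$.

\begin{rem}
The classification of finite simple groups is still needed. It enters mainly through the general results of Liebeck, Praeger and Saxl~\cite{LPS2000} and of Baddeley and Praeger~\cite{BP1998} recalled in Section~\ref{prelim}, on both of which the earlier proof also rests. We retain several earlier ideas. The factorisation of $G_v$ comes from~\cite{GX2018}. Applying~\cite{BP1998} to almost simple stabilisers, and counting primes as in Lemma~\ref{orders}, follows~\cite[Section~3]{GLX2019}. The uses of~\cite{LPS2000} and of the valency, and the passage to $\PGL$ in the affine case, are from~\cite{PWY2020}, where a one-coordinate factorisation is also considered for alternating $T$. Counting strips and comparing orbits, as at the end of Lemma~\ref{product}, is from~\cite{CCGLPX}.
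\end{rem}

After the preliminaries in Section~\ref{prelim}, we eliminate intransitive, imprimitive and affine stabilisers in Section~\ref{maximal}, and deal with socle $T^k$ in Section~\ref{wreath}. Section~\ref{proof} treats almost simple stabilisers and concludes the proof.

\section{Notation and Preliminaries}\label{prelim}

We write $\Pi(X)$ for the set of primes dividing the order of a group $X$, and $X^{(\infty)}$ for the last term of its derived series. The largest power of a prime $p$ dividing an integer $a$ is denoted by $a_p$. Legendre's formula gives $(k!)_p<p^{k/(p-1)}$. Facts about $A_6$, $A_8$, $M_{11}$ and $M_{12}$ are taken from~\cite{Atlas} and stated where they are used. Throughout, $T$ is a nonabelian simple group. The first lemma combines the Schreier conjecture with~\cite[Lemma~2.3]{TV}.

\begin{lem}\label{out}
The group $\Out(T)$ is soluble, and $|\Out(T)|_p<|T|_p$ for all $p\in\Pi(T)$.
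\end{lem}

We use the O'Nan-Scott Theorem in the following form (see~\cite{LPS1987}).

\begin{thm}[O'Nan-Scott]\label{ONS}
A primitive maximal subgroup $H\neq A_n$ of $G=A_n$ or $S_n$ has one of the following types:
\begin{enumerate}[{\rm(a)}]
\item affine: $H=\AGL_e(p)\cap G$, where $n=p^e$ with $p$ prime;
\item product action: $H=(S_m\wr S_k)\cap G$, where $n=m^k$, $m\geqslant5$ and $k\geqslant2$;
\item diagonal: $H=(T^k.(\Out(T)\times S_k))\cap G$, where $n=|T|^{k-1}$ and $k\geqslant2$;
\item almost simple.
\end{enumerate}
\end{thm}

Call a subgroup $P$ of $T$ \emph{full} if $P\neq T$ and $\Pi(P)=\Pi(T)$. The full subgroups are listed in~\cite[Corollary~5 and Table~10.7]{LPS2000}. One family has $T=A_c$ and $A_l\trianglelefteq P\leqslant S_l\times S_{c-l}$, where $l$ is at least the largest prime not exceeding $c$; this prime is greater than $c/2$. Every other full subgroup has one insoluble composition factor, and its remaining composition factors have order $2$. We need only the following consequence, which is trivial for $P=T$.

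\begin{lem}[Liebeck-Praeger-Saxl]\label{LPS}
Let $P\leqslant T$ with $\Pi(P)=\Pi(T)$, and let $r=\max\Pi(T)$. Then $P$ has exactly one composition factor $S$ of order divisible by $r$, and $\Pi(S)=\Pi(T)$. In particular, $S$ is nonabelian.
\end{lem}

A \emph{factorisation} of a group expresses it as a product of two subgroups. A factorisation $XY$ of an almost simple group with socle $T$ is \emph{full} if neither factor contains $T$ and $\Pi(T)\subseteq\Pi(X)\cap\Pi(Y)$. These are classified in~\cite[Theorem~1.1]{BP1998}, from which we take the following necessary condition. For even $q$ we read $\Omega_7(q)$ as $\Sp_6(q)$.

\begin{thm}[Baddeley-Praeger]\label{BP}
Let $XY$ be a full factorisation with socle $T$. Then, up to the order of the factors, $(T,X^{(\infty)},Y^{(\infty)})$ appears in Table~$\ref{tab}$. Moreover, $|X\cap T:X^{(\infty)}|$ and $|Y\cap T:Y^{(\infty)}|$ are powers of $2$.
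\end{thm}

\begin{table}[ht]
\caption{Candidates for full factorisations}\label{tab}
\begin{tabular}{clll}
\hline
Row & $T$ & $X^{(\infty)}$ & $Y^{(\infty)}$\\
\hline
1 & $A_6$ & $A_5$ & $A_5$\\
2 & $M_{12}$ & $M_{11}$ & $M_{11}$\\
3 & $\Sp_4(q)$, $q\geqslant4$ even & $\Sp_2(q^2)$ & $\Sp_2(q^2)$\\
4 & $\POm_8^+(q)$ & $\Omega_7(q)$ & $\Omega_7(q)$\\
5 & $M_{12}$ & $M_{11}$ & $\PSL_2(11)$\\
6 & $\POm_8^+(2)$ & $\Omega_7(2)$ & $A_9$\\
7 & $\POm_8^+(2)$ & $\Omega_7(2)$, $A_9$ & $A_7$, $A_8$, $2^6{:}A_7$, $2^6{:}A_8$\\
\hline
\end{tabular}
\end{table}

\begin{lem}\label{full}
Let $XY$ be a full factorisation with socle $T$.
\begin{enumerate}[{\rm(a)}]
\item If $X$ and $Y$ have a common insoluble composition factor, then one of Rows~$1$--$4$ applies, and $X^{(\infty)}$ and $Y^{(\infty)}$ are conjugate in $\Aut(T)$.
\item If $T\neq M_{12}$, then there is an odd prime $p$, depending only on $T$, such that
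\[
|X\cap T|_p=|Y\cap T|_p=|T|_p^{1/2}>|\Out(T)|_p.
\]
\end{enumerate}
\end{lem}

\begin{proof}
In each of Rows~1--4 the subgroups shown form a single $\Aut(T)$-class; see~\cite{Atlas}, \cite[p.~155]{BP1998} and~\cite{Kleidman}. This gives~(a). For~(b), let $c$ be $3$, $q^2-1$ or $(q^2+1)/\gcd(2,q-1)$ according as $T$ is $A_6$, $\Sp_4(q)$ or $\POm_8^+(q)$. Then $c$ is odd and does not divide $|\Out(T)|$, so $c_p>|\Out(T)|_p$ for some odd prime $p$. By the order formulae, $|T|_p=c_p^2$ and each listed subgroup of $T$ has order with $p$-part $c_p$.
\end{proof}

If $H=AB$, then $H=BA$ and $H=AB^h$ for every $h\in H$. The next lemma is also standard.

\begin{lem}\label{fact}
Let $H=AB$ be a factorisation.
\begin{enumerate}[{\rm(a)}]
\item If $H$ acts on a set and $B$ fixes $\beta$, then $\beta^H=\beta^A$.
\item In a nontrivial irreducible $\mathbb{R}H$-module, at most one of $A$ and $B$ fixes a nonzero vector.
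\item If an action of $H$ is $2$-transitive, or transitive of prime degree, then $A$ or $B$ is transitive.
\end{enumerate}
\end{lem}

\begin{proof}
Part~(a) follows from $H=BA$. For~(b), choose an invariant inner product, and let $A$ fix $x$ and $B$ fix $y\neq0$. By~(a), $x$ is orthogonal to $y^h-y$ for all $h\in H$. These vectors span a nonzero submodule, so $x=0$. For a $2$-transitive action, (c) follows by applying~(b) to the real functions with sum zero. For prime degree $p$, one of the factors induces a group of order divisible by $p$.
\end{proof}

We now fix notation for the proof of Theorem~\ref{main}.

\begin{hyp}\label{hyp}
The group $G$ is almost simple with socle $A_n$, and $\Gamma$ is a $G$-vertex-primitive $(G,s)$-arc-transitive digraph with $s\geqslant2$. Choose a $2$-arc $u\rightarrow v\rightarrow w$ and $g\in G$ with $(u,v)^g=(v,w)$. Put $H=G_v$, $A=G_{uv}$, $B=G_{vw}$, $d=|H:A|$ and $\Omega=\{1,\dots,n\}$.
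\end{hyp}

Reversing all arcs interchanges $A$ and $B$ and replaces $g$ by $g^{-1}$, so the roles of $A$ and $B$ are symmetric.

\begin{lem}\label{basic}
Under Hypothesis~$\ref{hyp}$ the following hold.
\begin{enumerate}[{\rm(a)}]
\item $H=AB$, where $A=H\cap H^{g^{-1}}$ and $B=A^g$. Hence $|H|$ divides $|A|^2=|B|^2$.
\item No nontrivial normal subgroup of $H$ is normalised by $g$.
\item No element of $G$ interchanges $v$ and $w$. Hence $G$ is not $2$-transitive on the vertices.
\item $d^s$ divides $|H|$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $H$ and $A$ are transitive on the out-neighbours of $v$, which gives~(a). Since $H$ is maximal and core-free, $\langle H,g\rangle=G$ and~(b) follows. Part~(c) is antisymmetry. Finally, $H$ is transitive on the $s$-arcs starting at $v$, and there are $d^s$ of these.
\end{proof}

\section{On intransitive, imprimitive and affine maximal subgroups}\label{maximal}

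Hypothesis~\ref{hyp} is assumed throughout this section. We first dispose of the exceptional automorphisms of $A_6$.

\begin{lem}\label{six}
We have $G=A_n$ or $S_n$.
\end{lem}

\begin{proof}
Otherwise $n=6$, $G\nleqslant S_6$, and $H=\N_G(P)$ for a Sylow subgroup $P$ of $A_6$. If $|P|=5$, then $P$ is the only subgroup of order $5$ in $H$, so $P\leqslant A$ and $P^g=P$. If $|P|=9$, then $G$ is $2$-transitive on the $10$ vertices. Both conclusions contradict Lemma~\ref{basic}.

If $|P|=8$, then the vertices may be identified with the $45$ involutions of $A_6$. The group $D=\langle v,w\rangle$ is dihedral of order $4$, $6$, $8$ or $10$, and has an automorphism interchanging $v$ and $w$. For orders $6$ and $10$ this automorphism is inner. For orders $4$ and $8$ the group $\N_G(D)$ induces all of $\Aut(D)$, since four-groups in $A_6$ have normaliser $S_4$ and their two classes are fused in $G$. This contradicts Lemma~\ref{basic}(c).
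\end{proof}

\begin{lem}\label{primitive}
The group $H$ is primitive on $\Omega$.
\end{lem}

\begin{proof}
If $H$ is intransitive, then the vertices are the subsets of $\Omega$ of some fixed size, and some permutation interchanges $v$ and $w$. As $n\geqslant5$, some transposition fixes both $v$ and $w$, so the permutation can be chosen even. This contradicts Lemma~\ref{basic}(c).

Suppose that $H$ is transitive and imprimitive. Then the vertices are the partitions of $\Omega$ into $k$ parts of size $m$, for some $m,k\geqslant2$, and $H=(S_m\wr S_k)\cap G$. Write $v=\{\Delta_1,\dots,\Delta_k\}$. Let $S_n$ permute variables $z_\alpha$ ($\alpha\in\Omega$), and give the space of real quadratic forms in them the inner product for which the monomials are orthonormal. Put
\[
U_i=\langle z_\alpha-z_{\alpha'}\mid\alpha,\alpha'\in\Delta_i\rangle\quad\text{and}\quad W=\bigoplus_{i<j}U_iU_j.
\]
The summands $U_iU_j\cong U_i\otimes U_j$ are pairwise nonisomorphic absolutely irreducible modules for $S_m^k$, and $S_k$ permutes them transitively. So $W$ is absolutely irreducible for $S_m\wr S_k$, and $\dim W>1$. A transposition inside $\Delta_1$ has trace
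\[
(k-1)(m-3)(m-1)+\binom{k-1}{2}(m-1)^2=\tfrac12(k-1)(m-1)\bigl(k(m-1)-4\bigr)
\]
on $W$. An irreducible character remains irreducible on a subgroup of index $2$ unless it vanishes outside that subgroup. Hence $H$ is irreducible on $W$, except possibly when $G=A_n$ and $(m,k)=(3,2)$ or $(2,4)$. Neither exception arises: in the first, $G$ is $2$-transitive on the $10$ vertices, and in the second, $H<\AGL_3(2)<G$.

For a vertex $x\neq v$, let $F_x$ be the sum of $z_\alpha z_\beta$ over all $2$-subsets $\{\alpha,\beta\}$ contained in a part of $x$. Some part of $x$ contains points $\alpha\in\Delta_i$ and $\beta\in\Delta_j$ with $i\neq j$. Having size $m$, this part omits some $\alpha'\in\Delta_i$ and some $\beta'\in\Delta_j$. Therefore
\[
\bigl\langle F_x,\,(z_\alpha-z_{\alpha'})(z_\beta-z_{\beta'})\bigr\rangle\in\{1,2\}.
\]
So the orthogonal projection of $F_x$ onto $W$ is nonzero, and it is fixed by $G_{xv}$. Taking $x=u$ and $x=w$ contradicts Lemma~\ref{fact}(b).
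\end{proof}

In the next proof we use the fact that $H^1(\SL_e(p),\mathbb{F}_p^e)=0$ for $e\geqslant3$ and $(e,p)\neq(3,2)$; see~\cite{Bell}. Equivalently, every complement to the translation group in $\ASL_e(p)$ is then a point stabiliser.

\begin{lem}\label{affine}
The group $H$ is not of affine type.
\end{lem}

\begin{proof}
Suppose that $H=\AGL_e(p)\cap G$, and let $E$ be the translation group. As $n\geqslant5$, we have $H\geqslant\ASL_e(p)$. By Lemma~\ref{fact}(c) and symmetry, we may assume that $A$ is transitive on the $1$-subspaces of $E$ (this is automatic if $e=1$). Thus $A$ is irreducible on $E$, and either $E\leqslant A$ or $A\cap E=1$.

If $E\leqslant A$, then $E^g$ is a minimal normal subgroup of $B$. Being a $p$-group that normalises $E$, it centralises a nonidentity element of $E$. A regular abelian group is self-centralising in $S_n$, so $1\neq E\cap E^g\trianglelefteq B$. Hence $E^g=E$, contrary to Lemma~\ref{basic}(b).

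Thus $A$ is isomorphic to an irreducible subgroup of $\GL_e(p)$. It follows that $B\cong A$ has no nontrivial normal $p$-subgroup, and so $B\cap E=1$ too. From $p^{e(e+1)/2}=|H|_p\leqslant|A|_p^2\leqslant p^{e(e-1)}$ we get $e\geqslant3$. Also $(e,p)\neq(3,2)$, since otherwise $G=A_8$ is $2$-transitive on the $15$ vertices. Now $H$ is $2$-transitive on $\Omega$ and $B=A^g$, so both $A$ and $B$ are transitive on $\Omega$ by Lemma~\ref{fact}(c).

An element of $A$ whose linear part is a nonidentity scalar would be central in $A$ and fix exactly one point, which is impossible. The same holds for $B$. Hence $A$ and $B$ embed in the image of $H$ in $\PGL_e(p)$ and factorise it. Since $\PSL_e(p)$ is not a socle in Table~\ref{tab}, Lemma~\ref{basic}(a) and Theorem~\ref{BP} show that the image of one factor, say $A$, contains $\PSL_e(p)$. Then $A^{(\infty)}$ is a complement to $E$ in $\ASL_e(p)$, so it fixes exactly one point. This point is fixed by $A$, a contradiction.
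\end{proof}

\section{Factorisations of subgroups of wreath products}\label{wreath}

Let $N=T_1\times\cdots\times T_k$ with each $T_i\cong T$. For $K\leqslant N$ we denote the projection of $K$ to $T_i$ by $K_i$. A simple group is a composition factor of $K$ if and only if it is a composition factor of some $K_i$. The \emph{support} of $K$ is $\{i\mid K_i\neq1\}$, and a \emph{strip} is a subgroup of $N$ isomorphic to $T$. Scott's Lemma~\cite[Theorem~4.16]{PS} states that if every $K_i$ is $1$ or $T_i$, then $K$ is a direct product of strips with disjoint supports.

The following lemma applies to an arbitrary factorisation.

\begin{lem}\label{key}
Let $N\trianglelefteq H=AB$, and let $K\trianglelefteq A$ and $L\trianglelefteq B$ be subgroups of $N$. Suppose that $K_i$ and $L_j$ are full subgroups of $T_i$ and $T_j$.
\begin{enumerate}[{\rm(a)}]
\item If $h\in H$ and $T_j^h=T_i$, then there is a full factorisation $XY$ with socle $T_i$ such that $X^{(\infty)}\leqslant K_i\leqslant X$ and $Y^{(\infty)}\leqslant(L_j)^h\leqslant Y$.
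\item The groups $K_i^{(\infty)}$ and $L_j^{(\infty)}$ are not conjugate in $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Replacing $B$ and $L$ by $B^h$ and $L^h$, we may assume that $j=i$ and $h=1$. For $t\in H$, let $\nu(t)$ be the number of indices $l$ for which the triple $(T_l,K_l,(L^t)_l)$ is $H$-conjugate to $(T_i,K_i,L_i)$. By Lemma~\ref{fact}(a), $(K,L^t)=(K^a,L^a)$ for some $a\in A$. Conjugation by $a$ maps the $k$ triples of $(K,L)$ to those of $(K,L^t)$, and so $\nu(t)=\nu(1)$.

Now take $t\in T_i$. The triples with $l\neq i$ are the same for $t$ as for $1$. Therefore the remaining triple $(T_i,K_i,(L_i)^t)$ is conjugate to $(T_i,K_i,L_i)$. So some $\xi\in\Aut(T_i)$ normalises $K_i$ and maps $L_i$ to $(L_i)^t$. Since $t=(t\xi^{-1})\xi$, we have shown that
\[
T_i\subseteq Y_0X_0,\quad\text{where }X_0=\N_{\Aut(T_i)}(K_i)\text{ and }Y_0=\N_{\Aut(T_i)}(L_i).
\]
Put $R=X_0T_i\cap Y_0T_i$, $X=X_0\cap R$ and $Y=Y_0\cap R$. Then $R\subseteq Y_0T_i\subseteq Y_0X_0$. If $yx\in R$ with $y\in Y_0$ and $x\in X_0$, then $x\in Y_0T_i$, so $x$ and $y$ lie in $R$. Thus $R=YX$. This factorisation is full, because $K_i\trianglelefteq X$ and $L_i\trianglelefteq Y$ are full subgroups of $T_i$. By Lemma~\ref{LPS}, $K_i^{(\infty)}$ is a nontrivial perfect normal subgroup of $X^{(\infty)}$, so Table~\ref{tab} gives $K_i^{(\infty)}=X^{(\infty)}$. Likewise $L_i^{(\infty)}=Y^{(\infty)}$.

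(b) An element $h$ conjugating $L_j^{(\infty)}$ to $K_i^{(\infty)}$ maps $T_j$ to $T_i$. Then~(a) gives $X^{(\infty)}=Y^{(\infty)}$, a nontrivial proper subgroup of $T_i$ that is normal in $XY\geqslant T_i$. This is impossible.
\end{proof}

For the rest of this section, assume Hypothesis~\ref{hyp} with $H$ of product action or diagonal type. Let $N=T^k$ be the socle of $H$, where $T=A_m$ in product action. Then $H$ induces at least $A_k$ on $\{T_1,\dots,T_k\}$. Modulo $N$, the kernel of this action is soluble, of order dividing $2^k$ or $|\Out(T)|$ respectively. Let $r=\max\Pi(T)$, so that $r\geqslant5$ by Burnside's theorem.

\begin{lem}\label{orders}
We have $\Pi(A\cap N)=\Pi(T)$ and
\begin{equation}\label{eq:r}
|T|_r^{k-1}<|A\cap N|_r^2\,r^{k/4-1}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{basic}(a), $|N|$ divides $|A\cap N|^2|H/N|$. Let $p\in\Pi(T)$. Since $(k!)_p\leqslant p^{k-1}$, $|T|_2\geqslant4$ and $|\Out(T)|_p<|T|_p$, we have $|H/N|_p<|N|_p$. Hence $p$ divides $|A\cap N|$. Moreover, $|H/N|_r\leqslant|\Out(T)|_r(k!)_r<|T|_r\,r^{k/4-1}$, which gives~\eqref{eq:r}.
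\end{proof}

\begin{lem}\label{product}
The group $H$ is of diagonal type with $k=2$.
\end{lem}

\begin{proof}
Suppose not. Then $H$ is transitive on $\{T_1,\dots,T_k\}$; for $k=2$ this holds because $H$ is primitive on $\Omega$ while $S_m\times S_m$ is not. By Lemma~\ref{fact}(c) and symmetry, we may assume that $A$ is also transitive on this set. The projections of $Q=A\cap N$ are then isomorphic, so $\Pi(Q_i)=\Pi(T)$ by Lemma~\ref{orders}. By Lemma~\ref{LPS}, all composition factors of $Q$ of order divisible by $r$ are isomorphic to one nonabelian group $S$, and $\Pi(S)=\Pi(T)$. Put
\[
K=N\cap N^{g^{-1}}\trianglelefteq A\quad\text{and}\quad L=K^g=N^g\cap N\trianglelefteq B.
\]
The group $Q/K$ embeds in $H^{g^{-1}}/N^{g^{-1}}\cong H/N$, and its soluble normal subgroups have order prime to $r$. Hence $|Q/K|_r\leqslant(k!)_r<r^{k/4}$. On the other hand, $|Q|_r>r^{3k/8}$ by~\eqref{eq:r}. So $S$ is a composition factor of $K$, and therefore of $L$.

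\medskip\noindent
\emph{Case 1: $S\not\cong T$.} Here $T$ is not a composition factor of $K\cong L$. Choose $K_i$ and $L_j$ having $S$ as a composition factor; these are full subgroups. By Lemmas~\ref{key} and~\ref{full}(a), $(T,S)$ is as in Rows~1--4 of Table~\ref{tab}, and $\N_H(T_i)$ does not induce all of $\Aut(T_i)$.

Suppose that $H$ is of diagonal type, so that $k\geqslant3$. Each $\sigma\in\Aut(T)$ acts coordinatewise on $\Omega=T^{k-1}$, inducing $\sigma$ on every $T_i$. The sign of this permutation is the sign of $\sigma$ on $T$ raised to the even power $(k-1)|T|^{k-2}$. So the permutation lies in $H$, a contradiction.

Thus $H$ is in product action, with $T=A_6$ and $Q_i\cong A_5$. Every nontrivial projection of $K$ or $L$ is therefore isomorphic to $A_5$. The subgroups $A_5$ of the factors $T_l$ form two $H$-classes: those fixing one of the six points, and those transitive on them. By Lemma~\ref{key}(b), the nontrivial projections of $K$ all lie in one class and those of $L$ in the other. So exactly one of $K$ and $L$ fixes a point of $\Omega=\{1,\dots,6\}^k$, contradicting $L=K^g$.

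\medskip\noindent
\emph{Case 2: $S\cong T$.} By Scott's Lemma, $Q$ is a product of $\ell$ strips whose supports partition $\{1,\dots,k\}$. As $A$ permutes them transitively, $\ell$ divides $k$ and $Q$ is a minimal normal subgroup of $A$. In particular, $K=Q$. Lemma~\ref{basic}(b) gives $\ell\neq k$. If $\ell\leqslant k/3$, then~\eqref{eq:r} yields $r^{k/3-1}\leqslant|T|_r^{k-2\ell-1}<r^{k/4-1}$, which is false. Hence $\ell=k/2$, and $A$ preserves a partition of $\{1,\dots,k\}$ into pairs.

Each projection of $L\cong T^{k/2}$ is trivial or onto, and $L$ is minimal normal in $B$. So $L$ is also a product of $k/2$ strips, with disjoint supports of a common size $1$ or $2$. Thus $B$ preserves either a $(k/2)$-subset or a partition into pairs. If $k\geqslant4$, then by Lemma~\ref{fact}(a) the group $A$ is transitive on all $(k/2)$-subsets or on all partitions into pairs. Neither is possible for a group that preserves a partition into pairs.

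Therefore $k=2$ and $H$ is in product action. For $\sigma\in\Aut(T)$, put $D_\sigma=\{(t,t^\sigma)\mid t\in T\}$. On $\Omega=\{1,\dots,m\}^2$ the group $D_\sigma$ has two orbits if $\sigma\in S_m$ and one otherwise (in which case $m=6$), while $T_1$ and $T_2$ have $m$ orbits each. Since $L=K^g$, we conclude that $K=D_\sigma$ and $L=D_\tau$ with $\tau\sigma^{-1}\in S_m$. By Lemma~\ref{fact}(a), the number
\[
|K\cap L^{(1,t)}|=|\C_T(\tau t\sigma^{-1})|
\]
is independent of $t\in T$. But $\tau t\sigma^{-1}$ ranges over $A_m$ or over $S_m\setminus A_m$, and the centraliser order is constant on neither set: compare the identity with a $3$-cycle, or a transposition with a $4$-cycle.
\end{proof}

\begin{lem}\label{diagonal}
If $H$ is of diagonal type with $k=2$, then $s=2$.
\end{lem}

\begin{proof}
Suppose that $s\geqslant3$, so that $d^3$ divides $|H|$ and $d^2$ divides $|A|$. This time put $K=A\cap N$ and $L=B\cap N$. The index $|N:K|$ divides $d$, and $d_p^3\leqslant|H|_p<|T|_p^3$ for odd $p\in\Pi(T)$. Hence
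\begin{equation}\label{eq:p}
|K_1|_p|K_2|_p\geqslant|K|_p>|T|_p\quad\text{for all odd }p\in\Pi(T).
\end{equation}
In particular, $K\cap T_i\neq1$ for $i=1,2$. The same statements hold for $L$.

We claim that every $K_i$ and $L_i$ is full. By symmetry it suffices to consider $K_i$. If $A$ interchanges $T_1$ and $T_2$, then $\Pi(K_i)=\Pi(T)$ by Lemma~\ref{orders}. Otherwise $|A|$ divides $|K_i||T||\Out(T)|$ and is divisible by $|T:K_i|^2$, and Lemma~\ref{out} gives the same conclusion. Suppose that $K_i=T_i$. Then $1\neq K\cap T_i\trianglelefteq T_i$, so $T_i\leqslant A$. Since $N=H^{(\infty)}$, we get $T_i^g\leqslant L$. Hence $L_j=T_j$ for some $j$, and $T_j\leqslant B$ as before. If $T_i^g=T_j$, then $g$ normalises $N$, because $N=T_l\C_{S_n}(T_l)$ for $l=1,2$. If not, then $N=T_i^gT_j\leqslant B$, so $N^{g^{-1}}\leqslant H^{(\infty)}=N$. Both cases contradict Lemma~\ref{basic}(b), and the claim follows.

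Lemma~\ref{key} now applies to $K_i$ and $L_i$, with $h=1$, for $i=1,2$. If $T\neq M_{12}$, then the prime in Lemma~\ref{full}(b) violates~\eqref{eq:p}. So $T=M_{12}$. Here Table~\ref{tab} and~\eqref{eq:p} with $p=3$ force $K_1\cong L_1\cong M_{11}$, so that $K_1$ and $L_1$ are conjugate in $\Aut(T_1)$. An outer involution of $M_{12}$ fixes $120$ of the $95040$ points of $\Omega=T$. It is therefore even and lies in $H$. Hence $K_1$ and $L_1$ are conjugate in $H$, contrary to Lemma~\ref{key}(b).
\end{proof}

\section{Proof of the main theorem}\label{proof}

Only almost simple stabilisers remain.

\begin{lem}\label{AS}
Assume Hypothesis~$\ref{hyp}$, with $H$ almost simple with socle $T$. Then $T=\Sp_4(2^f)$ with $f\geqslant2$ or $T=\POm_8^+(q)$, and $s=2$.
\end{lem}

\begin{proof}
If $A$ or $B$ contained $T=H^{(\infty)}$, then $g$ would normalise $T$. So by Lemma~\ref{basic} the factorisation $H=AB$ is full, and one of Rows~1--4 of Table~\ref{tab} applies because $A\cong B$. The subgroups $A^{(\infty)}$ and $B^{(\infty)}$ are conjugate in $G$, but by Lemma~\ref{fact}(a) they are not conjugate in $H$. Note that $H=\N_G(T)$, and that $H$ is primitive on $\Omega$ by Lemma~\ref{primitive}.

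Suppose that $T=A_6$. Since $H$ does not fuse the two classes of subgroups $A_5$, we have $H\leqslant S_6$, and so $n=10$ or $15$. If $n=10$, then $M_{10}\leqslant\N_{A_{10}}(T)\leqslant H$, a contradiction. If $n=15$, then one class of subgroups $A_5$ is transitive on $\Omega$ and the other is not, again a contradiction.

Suppose that $T=M_{12}$. In the same way $H=T$, and $A$ and $B$ represent the two classes of subgroups $M_{11}$. The stabiliser $U$ in $T$ of a point of $\Omega$ is maximal in $T$, which leaves three possibilities.
\begin{enumerate}[{\rm(i)}]
\item \emph{$U$ is the stabiliser of a $j$-subset in an action of degree $12$, where $1\leqslant j\leqslant4$.} If $j=1$, then only one of $A$ and $B$ is transitive on $\Omega$. If $j\geqslant2$, then $H<A_{12}<G$. Both are impossible.
\item \emph{$U$ is $\PSL_2(11)$, $2\times S_5$ or $4^2{:}D_{12}$.} Here $U$ is transitive in both actions of degree $12$, so $A$ is transitive on $\Omega$ with point stabiliser of order $55$, $20$ or $16$. Such a subgroup of $M_{11}$ is a Sylow normaliser, hence self-normalising. Thus $\C_{S_n}(A)=1$, and $\N_{S_n}(A)=A$ as $\Out(M_{11})=1$. The action on $\Omega$ extends to $\Aut(T)$, and $A^\tau=B=A^g$ for some $\tau\in\Aut(T)$. So $g\in A\tau$ normalises $T$, contrary to Lemma~\ref{basic}(b).
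\item \emph{$U=A_4\times S_3$ and $n=1320$.} The action extends to $\Aut(T)$ with point stabiliser $S_4\times S_3$. This subgroup contains $24$ of the $792$ outer involutions, which form a single class. Each of them therefore fixes $1320\cdot24/792=40$ points and is even. This contradicts $\N_G(T)=T$.
\end{enumerate}

Hence $T$ is as stated. Let $p$ be the prime from Lemma~\ref{full}(b). Since $|T:A\cap T|$ divides $d$,
\[
d_p^3\geqslant|T|_p^{3/2}>|T|_p|\Out(T)|_p\geqslant|H|_p,
\]
and so $s=2$ by Lemma~\ref{basic}(d).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Adopt the notation of Hypothesis~\ref{hyp}. By Lemmas~\ref{six} and~\ref{primitive}, $G$ is $A_n$ or $S_n$ and $H=G_v$ is primitive on $\Omega$, so Theorem~\ref{ONS} applies. Lemmas~\ref{affine} and~\ref{product} leave only the almost simple type and the diagonal type with $k=2$. In the first case Lemma~\ref{AS} gives~(a) and $s=2$. In the second case~(b) holds, and $s=2$ by Lemma~\ref{diagonal}.
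\end{proof}

\end{document}
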